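# A lecture hall theorem for all moduli: finite Schmidt-type theorems for partitions and cylindric partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews and Keith identified partitions with parts repeated fewer than $m$ times, counted with a periodic Schmidt weight, with certain colored partitions. We prove a finite version of their theorem for every modulus, every set of counted places and every bound on the colored parts. The bound corresponds to explicit linear inequalities, which for $m=2$ are the lecture hall inequalities. This gives the full lecture hall version of the Xiong–Keith theorem, which Fu, Tang and Yee left open. A single bijection works for all bounds and transports an infinite family of further statistics. We prove these results for cylindric partitions of arbitrary profile.

## 1. Introduction

Fix $m\ge2$. Partitions are padded with zeros. Let $\mathcal D_m$ be the set of partitions in which each positive part occurs fewer than $m$ times. Let $\mathcal O_m$ be the set of partitions with no positive part divisible by $m$. Take variables $x_i$ with indices modulo $m$, and put
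$$x^\lambda=\prod_{i\ge1}x_i^{\lambda_i},\qquad X_j=x_1x_2\cdots x_j,\qquad \rho_k(\lambda)=\sum_{i\equiv k\ (\mathrm{mod}\ m)}(\lambda_i-\lambda_{i+1})\quad(1\le k<m).$$

### 1.1 Known results

The main theorem of Andrews and Keith [AK, Theorem 2] counts $\mathcal D_m$ by $\rho_1,\dots,\rho_{m-1}$ and a Schmidt weight $\sum_{i\bmod m\in S}\lambda_i$. These data determine $x^\lambda$, and the theorem is equivalent to
$$\sum_{\lambda\in\mathcal D_m}x^\lambda=\prod_{m\nmid j}\frac1{1-X_j}.\tag{1}$$
The Xiong–Keith refinement of Glaisher's theorem [XK] is also equivalent to (1).

Konan [Ko] extended the Andrews–Keith theorem to general weights and to overpartitions. Waldron [Wa] gave a Franklin-type extension. Bridges and Uncu [BrU] obtained Schmidt-type theorems from a weighted form of Borodin's infinite product for cylindric partitions [Bo]. None of these results truncates the product (1).

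For $m=2$ the truncation is known. It is the two-variable lecture hall theorem of Bousquet-Mélou and Eriksson [BE1]:
$$\sum_{\lambda_1/N\,\ge\,\lambda_2/(N-1)\,\ge\cdots\ge\,\lambda_N/1\,\ge\,0}x^\lambda=\prod_{n=1}^N\frac1{1-X_{2n-1}}.\tag{2}$$
Wang and Zhang [WZ] recently refined (2) by further statistics. Finite analogues of other kinds appear in [BeU] for Schmidt's theorem and in [Ny] for the unweighted Glaisher theorem.

For $m\ge3$, the best result I know is that of Fu, Tang and Yee [FTY]. They sought a lecture hall version of (1), and found one for the subclass of $\mathcal O_m$ in which the residues of the parts weakly decrease. They wrote that the version with full generality "is yet to be found".

### 1.2 New results

A **tour** of length $N\ge0$ is a sequence of positive integers $j_1,\dots,j_N$ with
$$j_1=1,\qquad j_{a+1}\le j_a+1,\qquad j_a\equiv a\pmod{m-1}.$$
The only tour of length $0$ is the empty sequence. Let $\mathcal L_{m,N}$ be the set of partitions satisfying
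$$\lambda_1\le\sum_{a=1}^N(\lambda_{j_a}-\lambda_{j_a+1})\quad\text{for every tour of length }N.\tag{3}$$
For $n\ge1$ define
$$T_n(\lambda)=\lambda_1-\min\sum_{a=1}^{n-1}(\lambda_{j_a}-\lambda_{j_a+1}),$$
where the minimum is over tours of length $n-1$. The tour $1,2,\dots,n-1$ gives $T_n(\lambda)\ge\lambda_n\ge0$. Thus $\mathcal L_{m,N}=\{\lambda:T_{N+1}(\lambda)=0\}$. Its members have at most $N$ parts, and they are the lattice points of a polyhedral cone.

Let $h_n=n+\lfloor (n-1)/(m-1)\rfloor$ be the $n$th positive integer not divisible by $m$. For $\mu\in\mathcal O_m$, let $c_n$ be the multiplicity of $h_n$ in $\mu$, and put
$$K_n(\mu)=\max_P\sum_{(i,j)\in P}c_{n+(m-1)i+j}.$$
Here $P$ runs over finite lattice paths in $\mathbb Z_{\ge0}^2$ with steps $(-1,0)$ and $(0,1)$.

**Theorem 1.** *Let $m\ge2$.*

*(a) For every $N\ge0$,*
$$\sum_{\lambda\in\mathcal L_{m,N}}x^\lambda=\prod_{n=1}^N\frac1{1-X_{h_n}}.$$

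*(b) The sets $\mathcal L_{m,N}$ increase with $N$, and their union is $\mathcal D_m$.*

*(c) There is an explicit bijection $\Phi:\mathcal D_m\to\mathcal O_m$ such that $\mu=\Phi(\lambda)$ satisfies*
$$x^\lambda=\prod_iX_{\mu_i}\qquad\text{and}\qquad T_n(\lambda)=K_n(\mu)\quad\text{for all }n\ge1.$$
*In particular, $\lambda\in\mathcal L_{m,N}$ if and only if all parts of $\mu$ lie in $\{h_1,\dots,h_N\}$. In that case, for $N\ge1$, the part $h_N$ occurs exactly $T_N(\lambda)$ times.*

For $n\le m$ we have $T_n(\lambda)=\lambda_n$. So (c) tracks the largest parts of both $\lambda$ and $\mu$ at once.

To state the Schmidt form, let $S=\{1=s_1<\dots<s_\ell\}\subseteq\{1,\dots,m-1\}$ and $s_{\ell+1}=m$. As in [AK], a part of size congruent to $k$ modulo $\ell$, where $1\le k\le\ell$, may have any color $s_k,\dots,s_{k+1}-1$. Order colored parts by size and then by color.

**Corollary 2 (finite Andrews–Keith theorem).** *For all $N$, $M$ and $\rho_1,\dots,\rho_{m-1}$, the following sets are equinumerous:*

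- *the $\lambda\in\mathcal L_{m,N}$ with $\sum_{i\bmod m\in S}\lambda_i=M$ and $\rho_k(\lambda)=\rho_k$ for all $k$;*
- *the colored partitions of $M$ that have $\rho_k$ parts of color $k$ for all $k$ and use only the $N$ smallest colored parts.*

*The bijection also takes each $T_n$ to $K_n$, where $c_n$ is now the multiplicity of the $n$th colored part.*

The Andrews–Keith theorem is the limit $N\to\infty$, with the statistics $T_n$ forgotten. Taking $S=\{1,\dots,m-1\}$, or taking $S=\{1\}$ and $N=(m-1)B$, gives
$$\sum_{\lambda\in\mathcal L_{m,N}}q^{\sum_{m\nmid i}\lambda_i}=\frac1{(q;q)_N},\qquad
\sum_{\lambda\in\mathcal L_{m,(m-1)B}}q^{\lambda_1+\lambda_{m+1}+\lambda_{2m+1}+\cdots}=\frac1{(q;q)_B^{\,m-1}}.$$

**The case $m=2$.** For $1\le i\le N$, the tour $1,2,\dots,i,i,\dots,i$ gives
$$(N-i+1)\lambda_{i+1}\le(N-i)\lambda_i.$$
These inequalities imply all of (3). Indeed, given any tour, choose a visited position $i$ for which $\lambda_i-\lambda_{i+1}$ is least. The tour also visits $1,\dots,i-1$, so its sum is at least that of $1,2,\dots,i,i,\dots,i$. Hence Theorem 1(a) for $m=2$ is exactly (2).

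**The case $m=3$, $N=4$.** The tours are $1212$, $1232$ and $1234$. So $\mathcal L_{3,4}$ consists of the partitions with at most four parts such that
$$\lambda_1\ge2\lambda_3,\qquad\lambda_2\ge\lambda_3+\lambda_4.$$
They are equinumerous with partitions into parts $1,2,4,5$.

Conditions on pairs of consecutive parts, as in (2), cannot work in general. For $m=N=3$, any subset of $\mathcal D_3$ with the required generating function must contain $(1,1,0)$ and $(2,1,1)$. Such conditions would then also admit $(1,1,1)\notin\mathcal D_3$.

Theorem 1 is a special case of Theorem 3 below, which treats all cylindric partitions. I do not claim analogues of the parity statistics of [WZ] or of the overlines of [Ko].

### 1.3 Sources of the method

Our local move is the growth rule for Burge's correspondence [Bu, Kr]. Langer [La] used growth diagrams on a cylinder to prove Borodin's formula. Adding one entry while reflecting the weights is the strategy of [BE2]. Our linear forms were suggested by polyhedral realizations of crystals [NZ, Ka]. Section 5 is the first-row case of Greene's theorem [Gr], proved by the standard two-row argument (compare [NY]).

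The new ingredients are the inequalities and their conservation under the local move (Lemma 6). Everything we use is proved below.

## 2. The cylindric theorem

Fix an integer $t\equiv m\pmod2$ with $|t|<m$. A **cell** is a pair $(d,k)\in\mathbb Z^2$ with $d+k$ even. Its **color** is $d\bmod m$. Order the cells by the relations $(d,k)<(d\pm1,k+1)$. Let $\tau$ be translation by $(m,t)$. Since $|t|<m$, distinct translates of a cell are incomparable, and the order passes to the quotient by $\tau$.

A **path** is a function $\gamma:\mathbb Z\to\mathbb Z$ with $\gamma(d)\equiv d\pmod 2$ and $|\gamma(d+1)-\gamma(d)|=1$. We identify it with its cells $(d,\gamma(d))$. A **profile** is a path $\beta$ with $\beta(d+m)=\beta(d)+t$. It determines the set of cells
$$\Omega=\{(d,k):k\ge\beta(d)\}.$$

An **array** is a $\tau$-invariant function $\Omega\to\mathbb Z_{\ge0}$ whose support is finite modulo $\tau$. A **cylindric partition** [GK] is an order-reversing array $\pi$. Its weight is
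$$x^\pi=\prod_{(d,k)\in\Omega/\tau}x_d^{\pi(d,k)}.$$
A **ring** of $\pi$ is a path in $\Omega$, invariant under some positive power of $\tau$, on which $\pi$ is a positive constant.

For $w=(d_w,k_w)\in\Omega$, let $\Lambda_w(d)=k_w-|d-d_w|$. The function $\Lambda_w-\beta$ takes even values and changes by $0$ or $\pm2$ at each step. It weakly increases up to $d_w$, weakly decreases afterwards, and tends to $-\infty$ in both directions. Hence
$$I(w)=\{d:\Lambda_w(d)\ge\beta(d)\}=[d_-,d_+]$$
is a finite interval containing $d_w$, with $\Lambda_w=\beta$ at both ends. The part of $\Lambda_w$ over this interval is the **hook** of $w$. Put
$$H_w=\prod_{d\in I(w)}x_d.$$

A **zigzag** for $w$ is a path $\gamma$ with
$$\min(\beta,\Lambda_w)\le\gamma\le\Lambda_w.\tag{4}$$
Thus $\gamma$ agrees with $\Lambda_w$ for $d\le d_-$ and for $d\ge d_+$. In between, it is any lattice path in $\Omega$ joining the two ends of the hook. All its peaks and valleys lie in $\Omega$. Define
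$$W_\pi(\gamma)=\sum_{\text{peaks }z}\pi(z)-\sum_{\text{valleys }z}\pi(z),\qquad T_\pi(w)=\max_\gamma W_\pi(\gamma),$$
where the maximum is over the zigzags for $w$. Taking $\gamma=\Lambda_w$ gives $T_\pi(w)\ge\pi(w)\ge0$.

Write $P_d=(d,\gamma(d))$. Telescoping along each run of up-steps gives
$$W_\pi(\gamma)=\pi(P_{d_-})-\sum_{\substack{d_-\le d<d_+\\ \gamma(d+1)>\gamma(d)}}\bigl(\pi(P_d)-\pi(P_{d+1})\bigr).\tag{5}$$

A **shape** is a $\tau$-invariant down-set $D\subset\Omega$ that is finite modulo $\tau$. Define
$$\mathcal L(D)=\{\pi: T_\pi(w)=0\text{ for all }w\in\Omega\setminus D\}.$$
Equivalently, $W_\pi(\gamma)\le0$ for every zigzag of every cell outside $D$.

For an array $c$, let $K_c(w)$ be the largest sum of $c$ along a finite lattice path with steps $(1,\pm1)$ in the planar quadrant $\{z:z\ge w\}$. This quadrant meets each $\tau$-orbit in finitely many cells, so $K_c(w)$ is finite.

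**Theorem 3.** *For every profile there is a bijection $\pi\mapsto c$ from ring-free cylindric partitions to arrays such that*
$$x^\pi=\prod_{w\in\Omega/\tau}H_w^{c(w)}\qquad\text{and}\qquad T_\pi(w)=K_c(w)\quad\text{for all }w\in\Omega.$$
*The ring-free cylindric partitions are the union of the sets $\mathcal L(D)$. For every shape $D$, the bijection maps $\mathcal L(D)$ onto the arrays supported in $D$. Consequently*
$$\sum_{\pi\in\mathcal L(D)}x^\pi=\prod_{w\in D/\tau}\frac1{1-H_w}.\tag{6}$$

For comparison, the weighted Borodin formula [Bo, La, BrU] says that the sum over all cylindric partitions is
$$\frac1{(Q;Q)_\infty}\prod_{w\in\Omega/\tau}\frac1{1-H_w},\qquad Q=x_1\cdots x_m.$$
Formula (6) realizes the truncation of this hook product to any shape.

## 3. Removing one corner

**Lemma 4 (Burge's rule).** *Let $(A_r)_{r\ge1}$ be a finitely supported integer sequence. There is a bijection from finitely supported integer sequences $(u_r)_{r\ge1}$ to pairs $(v,c)$, where $(v_r)_{r\ge2}$ is a finitely supported integer sequence and $c\in\mathbb Z_{\ge0}$, such that*
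$$\sum_r u_r+\sum_r v_r=\sum_r A_r+c\tag{7}$$
*and*
$$\max(u_{r+1},A_r-u_r)=\begin{cases}v_2,&r=1,\\ \max(v_{r+1},A_r-v_r),&r\ge2.\end{cases}\tag{8}$$

*Proof.* Introduce integers $e_r$, put $p_r=u_r+e_r$, and impose
$$e_1=0,\qquad p_r+v_{r+1}=A_r+e_{r+1}\ \ (r\ge1),\qquad u_r=\min(p_r,v_r)\ \ (r\ge2).\tag{9}$$
The last equation says that $\min(e_r,v_r-u_r)=0$. Given $u$, the system therefore has the unique recursive solution
$$v_{r+1}=\max(u_{r+1},A_r-p_r),\qquad e_{r+1}=p_r+v_{r+1}-A_r\ge0.\tag{10}$$
For large $r$ this gives $v_{r+1}=0$ and $e_{r+1}=e_r$. Let $c$ be the eventual value of $e_r$.

Conversely, let $(v,c)$ be given. For large $r$ we must have $u_r=0$ and $e_r=p_r=c$, and these values satisfy (9) there because $c\ge0$. Working downwards, (9) determines $p_r$, then $u_r$, then $e_r$, ending with $u_1=p_1$. So the map is bijective.

Summing $e_{r+1}-e_r=u_r+v_{r+1}-A_r$ gives (7). For $r=1$, equation (8) follows from (10) and $p_1=u_1$. For $r\ge2$, equations (9) and (10) give
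$$\max(u_{r+1},A_r-u_r)=\max(u_{r+1},A_r-p_r,A_r-v_r)=\max(v_{r+1},A_r-v_r).\qquad\square$$

A **corner** is a minimal cell $z=(d_0,\beta(d_0))$ of $\Omega$. Equivalently, $\beta(d_0\pm1)=\beta(d_0)+1$. Fix a corner, and call $d$ **special** if $d\equiv d_0\pmod m$. No two special integers are adjacent. Deleting the translates of $z$ leaves a region $\Omega'$. Its profile $\beta'$ equals $\beta+2$ at special integers and $\beta$ elsewhere.

Let $\pi$ be a cylindric partition on $\Omega$. For $r\ge1$ put $z_r=z+(0,2r-2)$ and
$$u_r=\pi(z_r),\quad a_r=\pi(z_r+(-1,1)),\quad b_r=\pi(z_r+(1,1)),\quad A_r=a_r+b_r.$$
Apply Lemma 4. Define a $\tau$-invariant function $\pi'$ on $\Omega'$ by setting $\pi'(z_r)=v_r$ for $r\ge2$, and $\pi'=\pi$ on the other colors. We say that removing $z$ **emits** $c$.

**Lemma 5.** *The map $\pi\mapsto(\pi',c)$ is a bijection from cylindric partitions on $\Omega$ to pairs consisting of a cylindric partition on $\Omega'$ and a nonnegative integer.*

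*Proof.* Fix the entries of the other colors. The order conditions on $u$ are $u_r\ge\max(a_r,b_r)$ and $u_{r+1}\le\min(a_r,b_r)$. Together they read
$$\max(u_{r+1},A_r-u_r)\le\min(a_r,b_r)\qquad(r\ge1).$$
The conditions on $v$ are $v_2\le\min(a_1,b_1)$ and
$$\max(v_{r+1},A_r-v_r)\le\min(a_r,b_r)\qquad(r\ge2).$$
The two systems are equivalent by (8), and each forces nonnegativity. Now apply Lemma 4. $\square$

The next lemma is the key step.

**Lemma 6 (conservation).** *For every $w\in\Omega'$ we have $T_\pi(w)=T_{\pi'}(w)$, where the right side is computed in $\Omega'$.*

*Proof.* Write $\Lambda=\Lambda_w$. By (4), every $\Omega'$-zigzag for $w$ is an $\Omega$-zigzag. Divide the $\Omega$-zigzags into classes according to their values at non-special integers. We show that the two maxima agree on each class.

Given $\gamma$, define a path $\gamma^+$ by keeping its non-special values and setting
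$$\gamma^+(d)=1+\min(\gamma(d-1),\gamma(d+1))\qquad(d\text{ special}).$$
For special $d$ we have $\beta(d\pm1)=\beta(d)+1$. For every $d$ we have $\min(\Lambda(d-1),\Lambda(d+1))=\Lambda(d)-1$. So (4) at $d\pm1$ gives
$$\min(\beta(d)+2,\Lambda(d))\le\gamma^+(d)\le\Lambda(d)\qquad(d\text{ special}).$$
Thus $\gamma^+$ is an $\Omega'$-zigzag in the class of $\gamma$.

Let $d$ be special. If $\gamma(d-1)\ne\gamma(d+1)$, then $\gamma(d)$ is forced and is neither a peak nor a valley. Let $F$ be the finite set of special $d$ with $\gamma(d-1)=\gamma(d+1)$.

At each $d\in F$, the path $\gamma^+$ has a peak. This peak lies in $\Omega'$, so it is a translate of $z_{r+1}$ for some $r=r(d)\ge1$. The only other possibility at $d$ is a valley, at the corresponding translate of $z_r$. In $\Omega$ the valley is always allowed. In $\Omega'$ it is allowed exactly when $r\ge2$, because for $r=1$ it lies below both $\beta'$ and $\Lambda$. The choices at different $d\in F$ are independent, since (4) is a pointwise condition and special integers are not adjacent.

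The coefficient of $\pi(d,\gamma(d))$ in $W_\pi(\gamma)$ is
$$\gamma(d)-\tfrac12\bigl(\gamma(d-1)+\gamma(d+1)\bigr).$$
Changing the peak at $d\in F$ to a valley therefore replaces the term $u_{r+1}$ by $-u_r$, and raises the coefficients at $d-1$ and $d+1$ by one. Its total effect is to replace $u_{r+1}$ by $A_r-u_r$. These effects add, even when two elements of $F$ share a neighbor.

Hence the maximum of $W_\pi$ on the class is
$$C+\sum_{d\in F}\max\bigl(u_{r(d)+1},\,A_{r(d)}-u_{r(d)}\bigr),$$
where $C$ is the contribution of the non-special peaks and valleys of $\gamma^+$. The same $C$ occurs for $\pi'$. So the maximum of $W_{\pi'}$ on the $\Omega'$-zigzags of the class is
$$C+\sum_{d\in F,\ r(d)=1}v_2+\sum_{d\in F,\ r(d)\ge2}\max\bigl(v_{r(d)+1},\,A_{r(d)}-v_{r(d)}\bigr).$$
The two expressions agree term by term by (8). $\square$

Let $\sigma$ be the multiplicative map on Laurent monomials $\prod_{i\bmod m}x_i^{y_i}$ that replaces $y_{d_0}$ by $y_{d_0-1}+y_{d_0+1}-y_{d_0}$ and keeps the other exponents. Let $H'_w$ denote hook monomials in $\Omega'$.

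**Lemma 7.** *We have $x^\pi=H_z^{\,c}\,\sigma(x^{\pi'})$, and $H_w=\sigma(H'_w)$ for $w\in\Omega'$.*

*Proof.* Since $H_z=x_{d_0}$, the first claim is (7).

For the second, let $\chi$ and $\chi'$ be the indicator functions of $I(w)$ computed in $\Omega$ and $\Omega'$. They agree at non-special integers. It suffices to prove, for special $d$, that
$$\chi(d)+\chi'(d)=\chi(d-1)+\chi(d+1),$$
and then sum over these $d$. If $d=d_w$, all four terms equal $1$, because $w\in\Omega'$. Otherwise the numbers $\Lambda_w(d\pm1)$ are $\Lambda_w(d)+1$ and $\Lambda_w(d)-1$ in some order. Both sides then equal
$$\mathbf 1[\Lambda_w(d)\ge\beta(d)]+\mathbf 1[\Lambda_w(d)\ge\beta(d)+2].\qquad\square$$

## 4. The bijection and its domain

Let $\pi$ be a cylindric partition and $D$ a shape. Remove the elements of $D/\tau$ in the order of a linear extension. Each is a corner when its turn comes. We obtain a cylindric partition $\pi_D$ on $\Omega\setminus D$, and an emitted number $c_\pi(w)$ for each $w\in D$.

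The result does not depend on the linear extension. Any two linear extensions are connected by swaps of adjacent incomparable elements. Two such elements are corners at the same time, so their colors are neither equal nor adjacent. A removal changes only its own color, and reads only that color and the adjacent ones. So the two removals commute.

If $D\subset E$, a linear extension of $D/\tau$ extends to one of $E/\tau$. Thus $c_\pi(w)$ does not depend on $D$. Each cell has finitely many cells of $\Omega$ below it, so it lies in some shape, and $c_\pi$ is defined on all of $\Omega$.

By Lemma 5, the map $\pi\mapsto(\pi_D,c_\pi|_D)$ is a bijection onto pairs consisting of a cylindric partition on $\Omega\setminus D$ and an array supported in $D$. By Lemma 6,
$$T_\pi=T_{\pi_D}\ge\pi_D\quad\text{on }\Omega\setminus D.$$
Therefore
$$\pi\in\mathcal L(D)\iff\pi_D=0.$$
When $\pi_D=0$, all later removals emit $0$. So $\pi\mapsto c_\pi$ is a bijection from $\mathcal L(D)$ to the arrays supported in $D$. Lemma 7 and induction on $|D/\tau|$ give
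$$x^\pi=\prod_{w\in D/\tau}H_w^{c_\pi(w)}\qquad(\pi\in\mathcal L(D)).$$
This proves (6).

Any two shapes lie in a common shape. Hence $\pi\mapsto c_\pi$ is a bijection from $\bigcup_D\mathcal L(D)$ to the set of all arrays.

**Lemma 8.** *A cylindric partition lies in some $\mathcal L(D)$ if and only if it is ring-free.*

*Proof.* It lies in some $\mathcal L(D)$ exactly when $T_\pi$ has finite support modulo $\tau$.

Suppose $\gamma_0$ is a ring with value $\alpha>0$. Take any cell $w=(0,k)$ with $k\ge\gamma_0(0)$. Then $\gamma=\min(\gamma_0,\Lambda_w)$ is a zigzag for $w$. If $\Lambda_w(d)<\gamma_0(d)$, then $d\neq0$ and $\gamma=\Lambda_w$ at $d-1,d,d+1$, so $\gamma$ does not turn at $d$. Thus all peaks and valleys of $\gamma$ lie on $\gamma_0$. There is one more peak than there are valleys, so $T_\pi(w)\ge\alpha$. Hence $T_\pi$ has infinite support modulo $\tau$.

Conversely, let $\pi\neq0$ be ring-free, with $s$ nonzero entries modulo $\tau$ and largest entry $M$. Suppose a zigzag $\gamma$ for $w$ has $W_\pi(\gamma)>0$. Along up-steps $\pi$ weakly decreases, and along down-steps it weakly increases. By (5), the total decrease over $I(w)$ is less than $\pi(P_{d_-})\le M$. In particular, $\pi(P_d)>0$ for all $d\in I(w)$.

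Among any $s+1$ consecutive such cells, two are translates of each other. The segment between them contains a strict decrease of $\pi$. Otherwise $\pi$ would be constant on it, and its translates would form a ring. It follows that $d_+-d_-<sM$. So $w$ is fewer than $sM$ steps from the cell $P_{d_-}$, which lies in the support of $\pi$. There are finitely many such $w$ modulo $\tau$. $\square$

## 5. The identity $T_\pi=K_c$

Let $\pi$ be ring-free and put $c=c_\pi$. For $w\in\Omega$, choose a shape $D$ such that $w$ lies on the profile of $\Omega\setminus D$, and define the partition $\nu^w$ by
$$\nu^w_r=\pi_D(w+(0,2r-2))\qquad(r\ge1).$$
The smallest such $D$ is generated by $w-(0,2)$, or is empty if that cell is outside $\Omega$. Every other choice adds only cells of other colors. So $\nu^w$ does not depend on $D$.

We may choose $D$ so that $w$ is a corner of $\Omega\setminus D$. The removal of $w$ then has
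$$u=\nu^w,\qquad a=\nu^{w+(-1,1)},\qquad b=\nu^{w+(1,1)},\qquad v_{r+1}=\nu_r^{w+(0,2)}.\tag{11}$$
A corner has only one zigzag. Lemma 6 and the order conditions therefore give
$$T_\pi(w)=\nu^w_1,\qquad \nu^w_r\ge\nu_r^{w+(\pm1,1)}\ge\nu^w_{r+1}.\tag{12}$$
In particular, $\nu^w=0$ for all but finitely many $w$ modulo $\tau$. It remains to prove that $\nu_1^w=K_c(w)$.

For sequences $f^1,\dots,f^s$ indexed by $0,\dots,R$, put
$$\operatorname{LP}(f^1,\dots,f^s)=\max_{R=i_0\ge i_1\ge\dots\ge i_s=0}\ \sum_{l=1}^s\ \sum_{i=i_l}^{i_{l-1}}f^l(i).$$

**Lemma 9.** *Let $f,g,f',g'$ be such sequences. Let $F,G,F',G'$ be their tail sums, so that $F(i)=f(i)+\dots+f(R)$ and $F(R+1)=0$. Suppose that $f+g=f'+g'$ and*
$$F'(i)=\min\bigl(F'(i+1)+f(i),\,G(i+1)\bigr)\qquad(0\le i\le R).$$
*Then replacing consecutive arguments $f,g$ by $f',g'$ does not change $\operatorname{LP}$.*

*Proof.* Fix the index $n$ at which a path enters $f$ and the index $l\le n$ at which it leaves $g$. The best contribution of these two sequences is
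$$G(l)-F(n+1)+\max_{[l,n]}Z,\qquad\text{where }Z(i)=F(i)-G(i+1).$$
Put $E=F-F'=G'-G$. The hypothesis becomes $E(i)=\max(E(i+1),Z(i))$. The primed analogue of $Z$ is $Z'(i)=Z(i)-E(i)-E(i+1)$. We must show that
$$\max_{[l,n]}Z'=\max_{[l,n]}Z-E(l)-E(n+1).$$
This is clear if $E$ is constant on $[l,n+1]$. Otherwise $\max_{[l,n]}Z=E(l)$. Also $Z'(i)\le-E(i+1)\le-E(n+1)$ on $[l,n]$, with equality at the largest $i\le n$ such that $E(i)>E(i+1)$. $\square$

Fix $w$. For $i,j\ge0$, write $\nu^{i,j}$ and $c^j(i)$ for the values of $\nu$ and $c$ at the cell $w+i(-1,1)+j(1,1)$. Choose $R\ge1$ so that both vanish whenever $i\ge R$ or $j\ge R$. Since $c\ge0$,
$$K_c(w)=\operatorname{LP}(c^0,\dots,c^{R-1}).$$
Put $\xi^j_r(i)=\nu^{i,j}_r-\nu_r^{i+1,j}$. The tail sums of $\xi_r^j$ are the numbers $\nu_r^{i,j}$. By (12), $\xi^j_r=0$ for $r>R-j$.

Fix $j<R$ and let $s=R-j$. Let $e_r(i)$ and $y_r(i)$ be the values of $e_r$ and $p_r-a_r$ in the removal of the cell with coordinates $i,j$. By (9) and (11),
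$$y_r=\xi_r^j+e_r=\xi_r^{j+1}+e_{r+1}.\tag{13}$$
Thus $y_1=\xi_1^j$. Also $e_{s+1}=e_{s+2}=\dots=c^j$, so $y_s=c^j$.

For $2\le r\le s$, take
$$(f,g,f',g')=(y_r,\ \xi^{j+1}_{r-1},\ \xi^j_r,\ y_{r-1}).$$
The first hypothesis of Lemma 9 follows from (13). The second is the equation $u_r=\min(p_r,v_r)$ of (9). Applying the lemma for $r=s,s-1,\dots,2$ replaces the list
$$(c^j,\xi^{j+1}_{s-1},\dots,\xi^{j+1}_1)\qquad\text{by}\qquad(\xi^j_s,\dots,\xi^j_1).$$
Doing this for $j=R-1,\dots,0$ gives $K_c(w)=\operatorname{LP}(\xi^0_R,\dots,\xi^0_1)$.

A path in this last maximum uses $\xi_r^0$ on an interval $[k_r,k_{r+1}]$, where $0=k_1\le\dots\le k_{R+1}=R$. Its weight is
$$\nu_1^{0,0}-\sum_{r=2}^R\bigl(\nu_{r-1}^{k_r+1,0}-\nu_r^{k_r,0}\bigr).$$
Each bracket is nonnegative by (12), and all of them vanish when $k_2=\dots=k_R=R$. Hence $K_c(w)=\nu_1^w=T_\pi(w)$. This completes the proof of Theorem 3. $\square$

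## 6. Ordinary partitions

*Proof of Theorem 1.* Take $t=m-2$ and $\beta(d)=d-2\lfloor(d-1)/m\rfloor$. Number the cells by
$$n(d,k)=d+m(k-d)/2.$$
Two cells have the same number exactly when they are translates, and $\Omega$ consists of the cells with positive number. Cell $n$ has color $n\bmod m$. The steps $(1,1)$ and $(-1,1)$ increase the number by $1$ and $m-1$ respectively. So $\Omega/\tau$ is the chain $1<2<\cdots$. Cylindric partitions are therefore ordinary partitions $\lambda$, with weight $x^\lambda$, and the shapes are the sets $\{1,\dots,N\}$.

*Hooks.* Read from left to right, the hook of cell $n$ consists of the cells $1,2,\dots,n$, followed by the positive terms of $n-(m-1),\,n-2(m-1),\dots$. It has $h_n$ cells, whose colors are consecutive and start at $1$. So its monomial is $X_{h_n}$.

*Zigzags.* Between the ends of the hook, a zigzag for cell $n$ is a walk on the positive integers starting at $1$. It has $n-1$ steps $+1$ and $\lfloor(n-1)/(m-1)\rfloor$ steps $-(m-1)$. The starting points of its up-steps form a tour of length $n-1$.

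Conversely, a tour determines exactly one such walk. Insert the necessary down-steps between the up-steps, and finish by descending as far as positivity allows. By (5), the value of $T_\pi$ at cell $n$ is therefore $T_n(\lambda)$.

An initial segment of a tour is a tour, so $T_1\ge T_2\ge\dots\ge0$. Hence $\mathcal L(\{1,\dots,N\})=\mathcal L_{m,N}$, and these sets increase with $N$.

*Rings.* A ring contains a down-step, so it forces $\lambda_i=\lambda_{i+m-1}>0$ for some $i$. Conversely, that equality gives the ring $i,i+1,\dots,i+m-1,i,\dots$. So the ring-free partitions are exactly those in $\mathcal D_m$.

*Arrays.* Identify an array $(c_n)$ with the partition $\mu\in\mathcal O_m$ having $c_n$ parts equal to $h_n$. If $w$ has number $n$, then $w+i(-1,1)+j(1,1)$ has number $n+(m-1)i+j$. So $K_c(w)=K_n(\mu)$.

Theorem 3 now gives (a), (b) and the bijection in (c). Finally, if $c_n=0$ for all $n>N$, then $K_N(\mu)=c_N$. This proves the last assertion of (c). $\square$

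*Proof of Corollary 2.* Write a non-multiple of $m$ as $j=bm+r$, with $s_k\le r<s_{k+1}$. Send it to the colored part of size $b\ell+k$ and color $r$. This is an order-preserving bijection onto the colored parts.

The size $b\ell+k$ is the total degree of $X_j$ in the variables $x_s$ with $s\in S$. For $1\le i<m$, the exponent of $x_i$ in $X_j$ minus that of $x_{i+1}$ equals $1$ if $i=r$, and $0$ otherwise. Applied to $x^\lambda$, the same linear functions of the exponents give the Schmidt weight and $\rho_i(\lambda)$. Now apply Theorem 1(c). $\square$

**Computing $\Phi$.** Apply (10) with
$$u_r=\lambda_{(r-1)m+1},\qquad A_r=\lambda_{(r-1)m+2}+\lambda_{rm}.$$
Replace $u_r$ by $v_r$ for $r\ge2$, delete the first part, and record $c_1=c$. Repeat on the resulting partition to obtain $c_2,c_3,\dots$. For example, with $m=3$,
$$(3,3,2,2)\xrightarrow{2}(3,2,2)\xrightarrow{0}(2,2,1)\xrightarrow{0}(2,1,1)\xrightarrow{0}(1,1)\xrightarrow{0}(1)\xrightarrow{1}\varnothing.$$
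So $\Phi(3,3,2,2)=(8,1,1)$. Both $(T_n)$ and $(K_n)$ equal $(3,3,2,2,1,1,0,\dots)$.

**Unrestricted multiplicities.** Waldron's extension [Wa] also acquires a finite form. Following his argument, remove blocks of $m$ equal parts from an arbitrary partition $\lambda$ until a partition $\lambda^\circ\in\mathcal D_m$ remains. Removing a block of parts equal to $\alpha$ divides $x^\lambda$ by $X_{m\alpha}$. Adjoin one part $m\alpha$ to $\Phi(\lambda^\circ)$ for each such block.

This defines a bijection $\lambda\mapsto\mu$ on all partitions, with $x^\lambda=\prod_iX_{\mu_i}$. If $\alpha$ occurs $f$ times in $\lambda$, then $m\alpha$ occurs $\lfloor f/m\rfloor$ times in $\mu$. By Theorem 1(c), the parts of $\mu$ not divisible by $m$ lie in $\{h_1,\dots,h_N\}$ exactly when $\lambda^\circ\in\mathcal L_{m,N}$.
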